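\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Hc{{\mathcal H}}
\def\Sc{{\mathcal S}}
\def\s{{\mathfrak s}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[]{The Ricci curvature of moduli spaces of stable bundles.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli space of stable bundles with fixed determinant on a compact
Riemann surface, for coprime rank and degree, is a Fano manifold with a
natural $L^2$-metric. We consider the question whether this metric has
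positive Ricci curvature. The answer is no: in every genus $g\geq 2$
and every rank $r\geq 2$ the Ricci curvature is unbounded from below as
the surface varies. This is deduced from a formula for the limit of the
curvature tensor when the surface acquires nodes.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\geq 2$, and let
$M=M_X(r,d)$ be the moduli space of stable bundles over $X$ of rank
$r\geq 2$ with a fixed determinant of degree $d$. We assume throughout
that $r$ and $d$ are coprime, so that $M$ is a compact manifold. Its
tangent space at a bundle $E$ is $H^{0,1}(X,W)$, where $W$ is the bundle
of trace free endomorphisms of $E$. By the theorem of Narasimhan and
Seshadri, \cite{NS}, $W$ is a flat unitary bundle. The $L^2$-norm of
harmonic representatives then defines a K\"ahler metric on $M$, see
\cite{Narasimhan} and \cite{AB}. It depends only on the complex
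structure of $X$, and its K\"ahler form is the symplectic form of
Atiyah and Bott, which does not depend on $X$ at all.

There are several reasons to expect this metric to have positive Ricci
curvature. By a theorem of Ramanan, \cite{Ramanan}, $M$ is Fano, and the
K\"ahler class is a positive multiple of $c_1(M)$. The curvature tensor
was computed by Zograf and Takhtadzhyan, \cite{ZT}; see also
\cite{Itoh}, \cite{ST} and, for more general direct image bundles,
\cite{TW}. Their formula, which we recall in section 2, shows that the
holomorphic sectional curvature and the scalar curvature are
nonnegative. They also proved that the Ricci form is a positive
multiple of the K\"ahler form, up to a multiple of
$i\partial\dbar\log\det\Delta$, where $\Delta$ is the Laplacian on $W$.
None of this gives the sign of the Ricci curvature, and as far as we
know that sign has not been decided. Our main result is that it fails to
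be positive, in all genera and ranks.

\begin{thm}
Let $g\geq 2$, $r\geq 2$ and let $d$ be coprime to $r$. Then there are
a constant $c>0$, compact Riemann surfaces $X_T$ of genus $g$, and unit
tangent vectors $\mu_T$ to $M_{X_T}(r,d)$, such that
$$
\Ric(\mu_T)\leq -cT
$$
for all large $T$. If $r\geq 3$ the surfaces $X_T$ can be taken to
converge to any given irreducible stable curve with one node.
\end{thm}

In particular the Ricci curvature is indefinite for all $X$ in a
nonempty open subset of the moduli space of curves. We make no claim
about the remaining curves, or about other K\"ahler metrics on $M$.

The surface $X_T$ consists of fixed pieces joined by cylinders, which we
call necks, of length proportional to $T$. The curvature formula
contains the Green operator of $W$, and this operator is large if the
flat connection is almost reducible on some of the pieces. To leading
order everything then takes place on the graph $\Gamma$ that has one
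vertex for each piece and one edge for each neck. In section 3.1 we
attach to $\Gamma$ a space $\Sc$ of matrix valued functions with an
energy form $q$, and a finite dimensional Hilbert space $\Hc$. The
latter is built from $L^2$ harmonic forms on the pieces and from
solutions of a linear differential equation along the edges. To
$\mu,\nu$ in $\Hc$ corresponds a functional $\{\mu,\nu\}$ on $\Sc$, given
by a commutator. With $(\,,)_*$ the scalar product dual to $q$, put
\be
R_\Gamma(\mu,\nu)=\|\{\mu,\nu\}\|_*^2+(\{\mu,\mu\},\{\nu,\nu\})_* .
\ee

\begin{thm}
Let $(X_T,\nabla^T)$ be a degenerating family of flat connections in
the sense of section 3.1, and assume that $q$ is positive definite. Then
$\nabla^T$ defines a stable bundle for large $T$. Let $\Hc_T$ be the
tangent space to the moduli space at this bundle and let
$R_T(\mu,\nu)=R_T(\mu,\bar\mu,\nu,\bar\nu)$ be the curvature of the
$L^2$-metric. Every sequence $T\to\infty$ has a subsequence along which
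there are unitary isomorphisms $\mu\mapsto\mu_T$ from $\Hc$ to $\Hc_T$
with
$$
\frac 1T R_T(\mu_T,\nu_T)\rightarrow R_\Gamma(\mu,\nu).
$$
\end{thm}

It follows that $T^{-1}\Ric(\mu_T)$ tends to
$\Ric_\Gamma(\mu):=\sum_k R_\Gamma(\mu,\nu_k)$, where $\nu_k$ is an
orthonormal basis of $\Hc$. Hence the lowest eigenvalue of the Ricci
curvature, divided by $T$, converges to the lowest eigenvalue of
$\Ric_\Gamma$, without passing to a subsequence. To prove Theorem 1.1 it
is thus enough to find families where $\Ric_\Gamma$ takes a negative
value.

We do this in two different ways. Usually it suffices to let the
connection split as $V_1\oplus V_2$ outside the necks. Then
$\Ric_\Gamma$ has the eigenvalues
$$
\gamma\,(1\pm(n_+-n_-)),\qquad \gamma>0,
$$
where $n_+$ and $n_-$ count harmonic forms with values in
$\Hom(V_2,V_1)$ and $\Hom(V_1,V_2)$, and we can arrange that these
numbers are positive and differ by 2. When $g=r=2$, so that $M$ has
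dimension 3, there is not enough room for this. In that case we let the
holonomy around one neck tend to the identity at the rate $1/T$, and the
negative curvature comes from that neck.

The analysis behind Theorem 1.2 follows a familiar pattern. The
splitting of harmonic forms on a stretched manifold into solutions on
the pieces and solutions on the necks is as in Cappell, Lee and Miller,
\cite{CLM}, and the convergence of a Laplacian to an operator on a graph
is as in Exner and Post, \cite{EP}. The degeneration of the moduli
spaces themselves has been studied by Daskalopoulos and Wentworth,
\cite{DW}. We shall prove directly the statements of this kind that we
need.

The paper is organized as follows. Section 2 contains the curvature
formula and a count of harmonic forms on punctured surfaces. Theorem 1.2
is proved in section 3. In section 4 we prove Theorem 1.1 when
$(g,r)\neq(2,2)$, and the last section treats the remaining case.

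\section{Background material}

\subsection{The moduli space and its metric}

Let $\s$ be the space of trace free $r\times r$ matrices, with the scalar
product $\langle a,b\rangle=\tr ab^*$. A flat $PU(r)$-connection
$\nabla$ on $X$ gives a flat hermitian bundle $W$ with fiber $\s$. The
connection lifts to a projectively flat unitary connection on a vector
bundle $E$, whose degree is determined modulo $r$. By \cite{NS}, $E$ is
stable if $W$ has no nonzero parallel section, and all stable bundles
arise in this way. Tensoring with a line bundle and passing to the dual
bundle are isometries of the moduli spaces. Thus the choice of
determinant is immaterial, and so is the sign of $d$. We may assume that
$$
r/2\leq d<r.
$$

In a local coordinate $z=x+iy$ we write $W$-valued $(0,1)$-forms as
$\mu=m\,d\bar z/2$ and $\nu=n\,d\bar z/2$, and we normalize the metric by
$$
\|\mu\|^2=\int_X|m|^2\,dxdy .
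$$
Then $\dbar\xi$ has the coefficient $D\xi$, where $D=\nabla_x+i\nabla_y$,
and $\mu$ is harmonic if $D^*m=0$. This means that $m$ is
antiholomorphic in a flat frame. In particular $|m|^2$ is then
subharmonic. The harmonic forms make up a space of dimension
$(r^2-1)(g-1)$. Since $\nabla$ is flat, Stokes' theorem gives
\be
\|\dbar\xi\|^2=\int_X\left(|\nabla_x\xi|^2+|\nabla_y\xi|^2\right)dxdy
=:Q(\xi).
\ee
For two forms we put
$$
\{\mu,\nu\}=[m,n^*]\,dxdy .
$$
This is a globally defined $W$-valued density. Such a density $f$ can be
paired with sections of $W$, and we give it the dual norm
$$
\|f\|_*=\sup_{Q(\xi)\leq 1}|\langle f,\xi\rangle| .
$$
The corresponding scalar product is $(f,f')_*=\langle f,Gf'\rangle$,
where $G$ is the Green operator, defined by
$Q(Gf,\xi)=\langle f,\xi\rangle$.

\subsection{The curvature formula}

The next proposition is the formula from \cite{ZT}. We include the short
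computation, to fix signs and constants.

\begin{prop}
If $\mu$ and $\nu$ are harmonic, then
\be
R(\mu,\bar\mu,\nu,\bar\nu)=\|\{\mu,\nu\}\|_*^2+
(\{\mu,\mu\},\{\nu,\nu\})_* .
\ee
\end{prop}

\begin{proof}
The operators $\dbar+\mu$, with $\mu$ harmonic and small, give a
holomorphic chart on $M$. Consider the line $\dbar+t\mu$ in this chart.
The projectively flat metric with fixed determinant depends smoothly on
$t$. Write it as $e^{\chi}$ relative to the metric at $t=0$. Conjugating
by $e^{\chi/2}$ we may instead keep the metric fixed and replace $D$ by
$D+a$, where $a=tm-D\chi/2+\cdots$. Projective flatness says that
$$
-D^*a-(D^*a)^*+[a,a^*]=0 .
$$
As $D^*m=0$, $\chi$ has no linear term, and the terms of second order
give
$$
\chi=-|t|^2G\{\mu,\mu\}+O(|t|^3).
$$
The squared norm of the form $\nu$ in the metric $e^\chi$ is therefore
$$
\|\nu\|^2+\int\langle[\chi,n],n\rangle+O(|t|^4)=
\|\nu\|^2-|t|^2(\{\mu,\mu\},\{\nu,\nu\})_*+O(|t|^3).
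$$
To get the squared norm of its cohomology class we subtract the squared
norm of its projection on the exact forms. For any section $\xi$
$$
\int\langle n,D\xi+t[m,\xi]\rangle=
-\bar t\,\langle\{\nu,\mu\},\xi\rangle ,
$$
so we must subtract $|t|^2\|\{\nu,\mu\}\|^2_*+O(|t|^3)$. Here
$\{\nu,\mu\}=\{\mu,\nu\}^*$ has the same norm as $\{\mu,\nu\}$. Thus the
metric has no linear terms in our chart, and the coefficient of $-|t|^2$
is the curvature.
\end{proof}

\subsection{Harmonic forms on punctured surfaces}

Let $Y$ be a compact connected Riemann surface of genus $p$ with finitely
many points removed, and let $V$ be a flat unitary bundle on $Y$. Write
the eigenvalues of the holonomy along small positively oriented circles
around the punctures as $e^{2\pi i\theta}$, $0\leq\theta<1$. Let
$\Theta(V)$ be the sum of all these $\theta$, over all punctures. The
following lemma is standard, cf \cite{MS}.

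\begin{lma}
The space of $V$-valued holomorphic $1$-forms in $L^2(Y)$ has dimension
$$
(p-1)\operatorname{rank}V+\Theta(V)+\kappa,
$$
where $\kappa$ is the dimension of the space of parallel sections of $V$.
\end{lma}

\begin{proof}
Near a puncture $w=0$, $V$ is a sum of flat line bundles, each with a
holomorphic frame of norm $|w|^{-\theta}$. These frames extend $V$ to a
bundle $\bar V$ of degree $\Theta(V)$ on the compact surface, and the
forms in $L^2$ are the sections of $K\otimes\bar V$. A holomorphic
section of $\bar V^*$ has bounded subharmonic squared norm on $Y$, so it
is parallel, and conversely parallel sections of $V^*$ extend to
$\bar V^*$. Hence $h^1(K\otimes\bar V)=\kappa$, and we conclude by
Riemann-Roch.
\end{proof}

By conjugation the same number is the dimension of the space of harmonic
$(0,1)$-forms in $L^2(Y)$ with values in $V^*$.

\section{The limit of the curvature}

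\subsection{Degenerating families and their graphs}

Let $\Gamma$ be a finite connected graph, possibly with loops. Each edge
$e$ is oriented, from a vertex $e^-$ to a vertex $e^+$, and has a length
$\ell_e>0$. For each vertex $v$ let $Y_v$ be a connected punctured
Riemann surface, with one puncture for each end of an edge at $v$. We
identify disjoint punctured coordinate disks with half cylinders in the
variable $z=x+iy$, $y\in\R/\Z$. We take $x>0$ at the initial end of an
edge and $x<0$ at the terminal end. The complement $K_v$ of these half
cylinders is the {\it core} of $Y_v$. The surface $X_T$ is obtained by
joining the cores by the {\it necks}
$$
C_e=[0,\ell_eT]\times\R/\Z .
$$
We assume that its genus $g$ is at least 2. Any compact subset of $Y_v$
can be regarded as a subset of $X_T$ when $T$ is large.

Fix $PU(r)$-bundles on the cores, trivialized near the boundary, and
extend them trivially over the necks. By a {\it degenerating family} we
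mean a family of flat connections $\nabla^T$ on the resulting bundles
over $X_T$ with the following two properties.

\smallskip

(a) On $K_v$, $\nabla^T=\nabla^v+O(1/T)$ in every $C^k$-norm, for some
flat connection $\nabla^v$.

(b) On $C_e$, and on a fixed collar beyond its boundary,
$$
\nabla^T=d+i\ad(a_e+A_e^T/T)\,dy .
$$
Here $a_e$ and $A_e^T$ are commuting hermitian elements of $\s$, $A_e^T$
has a limit $A_e$, and the eigenvalues of $\ad a_e$ lie in $(-2\pi,2\pi)$.

\smallskip

We extend $\nabla^v$ to all of $Y_v$ by $d+i\ad a_e\,dy$. Let
$\s_e\subset\s$ be the centralizer of $a_e$ and let $\s_v$ be the space of
parallel sections of $W$ over $Y_v$. On each half cylinder an element of
$\s_v$ is a constant in $\s_e$. We use the same letter for this constant
when it is clear which end is meant.

The space $\Sc$ consists of all collections $\xi=(\xi_v,\xi_e)$, with
$\xi_v\in\s_v$ and $\xi_e$ in the Sobolev space $H^1([0,\ell_e],\s_e)$,
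such that $\xi_e(0)=\xi_{e^-}$ and $\xi_e(\ell_e)=\xi_{e^+}$. Its energy
form is
$$
q(\xi)=\sum_e\int_0^{\ell_e}\left(|\xi_e'|^2+|[A_e,\xi_e]|^2\right)ds .
$$
In the rest of this section we assume that $q$ is positive definite. By
Rellich's lemma it is then equivalent to the square of the $H^1$-norm.

Let $\Hc_v$ be the space of $W$-valued harmonic $(0,1)$-forms in
$L^2(Y_v)$. Let $\Hc_\Gamma$ be the space of collections of functions
$m_e:[0,\ell_e]\to\s_e$ that solve
\be
m_e'=-[A_e,m_e]
\ee
and satisfy the Kirchhoff conditions
\be
\sum_{e^-=v}\langle m_e(0),\xi_v\rangle=
\sum_{e^+=v}\langle m_e(\ell_e),\xi_v\rangle,\qquad \xi_v\in\s_v .
\ee
We give it the norm of $L^2(ds)$, and define $\Hc$ as the orthogonal sum
$$
\Hc=\Hc_\Gamma\oplus\bigoplus_v\Hc_v .
$$
If $\mu$ and $\nu$ in $\Hc$ have the coefficients $m_e,m_v$ and $n_e,n_v$
we put, for $\xi$ in $\Sc$,
\be
\langle\{\mu,\nu\},\xi\rangle=
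\sum_v\int_{Y_v}\langle[m_v,n_v^*],\xi_v\rangle\,dxdy+
\sum_e\int_0^{\ell_e}\langle[m_e,n_e^*],\xi_e\rangle\,ds .
\ee
This gives a meaning to all terms in (1.1).

\subsection{Convergence of forms and sections}

On the circle $\R/\Z$ consider the selfadjoint operator
$$
B_T=i\partial_y-\ad(a_e+A^T_e/T).
$$
By (b), the kernel of $i\partial_y-\ad a_e$ consists of the constants in
$\s_e$. For an $\s$-valued function $u$ on $C_e$ we write
$u=u^0+u^\perp$, where $u^0(x)$ is the orthogonal projection of
$u(x,\cdot)$ on these constants. The operator $B_T$ respects this
decomposition. It equals $-T^{-1}\ad A_e^T$ on the first summand. On the
second summand its eigenvalues have modulus at least some $c>0$, for all
large $T$. We denote by $\delta(x)$ the distance from $x$ to the
endpoints of $[0,\ell_eT]$.

\begin{lma}
Let $\mu_T$ be harmonic forms on $X_T$ with $\|\mu_T\|\leq1$, for a
sequence $T\to\infty$. Then on the necks
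\be
|m_T^0|\leq CT^{-1/2},\qquad |m_T^\perp|\leq Ce^{-c\delta}.
\ee
After passing to a subsequence there is a $\mu$ in $\Hc$ such that
$\mu_T\to\mu_v$ locally uniformly on each $Y_v$, and
$\sqrt T\,m_T^0(Ts)\to m_e(s)$ uniformly on each edge.
\end{lma}

We express the conclusion by writing $\mu_T\to\mu$.

\begin{proof}
By the submean inequality the coefficients $m_T$ are uniformly bounded,
on the necks and in fixed charts on the cores. By elliptic estimates a
subsequence converges locally uniformly on $Y_v$ to a harmonic form,
which lies in $L^2$ by Fatou's lemma.

On a neck, harmonicity means that $\partial_xm_T=B_Tm_T$, so $m_T^0$ and
$m_T^\perp$ are separately harmonic. The bounded function
$\varphi(x)=\int|m_T^\perp|^2dy$ satisfies
$$
\varphi''=4\int|B_Tm_T^\perp|^2dy\geq4c^2\varphi .
$$
By the maximum principle $\varphi\leq Ce^{-2c\delta}$, and the submean
inequality gives the second estimate in (3.4). The function
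$\sqrt T\,m_T^0(Ts)$ has $L^2$-norm at most 1 on $[0,\ell_e]$ and solves
(3.1) with $A_e^T$ in place of $A_e$. It is therefore uniformly bounded,
and a subsequence converges to a solution of (3.1).

It remains to verify (3.2). If $\xi_v\in\s_v$, then
$\nabla^T\xi_v=O(1/T)$ on $K_v$ by (a). Integrating
$\langle m_T,D\xi_v\rangle$ by parts over $K_v$ we get
$$
\sum_{e^-=v}\langle m_T^0(0),\xi_v\rangle-
\sum_{e^+=v}\langle m_T^0(\ell_eT),\xi_v\rangle=O(1/T).
$$
Multiply by $\sqrt T$ and let $T\to\infty$.
\end{proof}

On a neck, $m_T^0$ and $m_T^\perp$ are orthogonal. By (3.4) and
dominated convergence, the squared norm of $m_T^\perp$ tends to the
squared norm of the limit forms over the two corresponding half
cylinders. The squared norm of $m_T^0$ tends to that of $m_e$. Hence
$\|\mu_T\|\to\|\mu\|$, and by polarization
\be
\langle\mu_T,\nu_T\rangle\to\langle\mu,\nu\rangle\qquad
\text{if }\mu_T\to\mu\text{ and }\nu_T\to\nu .
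\ee

For sections $\xi_T$ of $W$ over $X_T$ with $TQ(\xi_T)$ bounded, we write
$\xi_T\to\xi\in\Sc$ if $\xi_T\to\xi_v$ in $L^2(K_v)$ and
$\xi_T^0(Ts)\to\xi_e(s)$ uniformly.

\begin{lma}
1. Every $\xi$ in $\Sc$ is the limit of sections $\xi_T$ with
$TQ(\xi_T)\to q(\xi)$. Moreover
\be
q(\xi)=\sum_e\int_0^{\ell_e}|\xi_e'-[A_e,\xi_e]|^2ds .
\ee

2. If $TQ(\xi_T)$ is bounded, then $\xi_T^\perp$ tends to zero in
$L^2(C_e)$, and a subsequence of $\xi_T$ converges to some $\xi$ in $\Sc$
with $q(\xi)\leq\liminf TQ(\xi_T)$.

3. For large $T$, $W$ has no nonzero parallel section over $X_T$.
\end{lma}

\begin{proof}
1. Let $\xi_T$ be $\xi_v$ on $K_v$ and $\xi_e(x/T)$ on $C_e$. By (a) the
cores contribute $O(T^{-2})$ to both sides of (2.1). On the necks we
substitute $x=Ts$, and find that $TQ(\xi_T)$ tends to $q(\xi)$, while
$T\|\dbar\xi_T\|^2$ tends to the right hand side of (3.6).

2. The contribution of a neck to $Q$ is the integral of
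$|\partial_x\xi_T|^2+|B_T\xi_T|^2$. It splits into a part from
$\xi_T^\perp$, which is at least $c^2\|\xi_T^\perp\|^2$, and a part from
$\xi_T^0$, which is
$$
\frac1T\int_0^{\ell_e}\left(|u_T'|^2+|[A_e^T,u_T]|^2\right)ds,
\qquad u_T(s)=\xi_T^0(Ts).
$$
This proves the first claim. Put
$$
N_T=\sum_v\|\xi_T\|_{L^2(K_v)}+\sum_e\sup|\xi_T^0|
$$
and assume first that $N_T$ is bounded. Then a subsequence of $u_T$
converges uniformly, and weakly in $H^1$. On $K_v$ we have
$\nabla^v\xi_T\to0$ in $L^2$, so a subsequence converges in $H^1(K_v)$ to
an element of $\s_v$. Comparing traces on the boundary circles we see
that the limits define an element $\xi$ of $\Sc$, and the inequality for
$q(\xi)$ follows from weak lower semicontinuity. If $N_T$ were unbounded
we could apply this to $\xi_T/N_T$ along a subsequence. That would give a
nonzero $\xi$ with $q(\xi)=0$, contrary to assumption.

3. Parallel sections with $N_T=1$ would lead to the same contradiction.
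\end{proof}

\begin{lma}
If $\mu_T\to\mu$, $\nu_T\to\nu$ and $\xi_T\to\xi$, then
$\langle\{\mu_T,\nu_T\},\xi_T\rangle\to\langle\{\mu,\nu\},\xi\rangle$.
\end{lma}

\begin{proof}
The integrals over the cores converge. On a neck, $[m_T,n_T^*]$ is
bounded in $L^2$ by (3.4), so by Lemma 3.2 we may replace $\xi_T$ by
$\xi_T^0$, which is uniformly bounded. Now decompose $m_T$ and $n_T$. The
term with $m_T^0$ and $n_T^0$ tends to the integral over $e$ in (3.3).
The two mixed terms are $O(T^{-1/2})$ by (3.4). In the term with
$m_T^\perp$ and $n_T^\perp$ the integrand is dominated by
$Ce^{-2c\delta}$. At bounded distance from an end of the neck, $\xi_T^0$
tends to $\xi_v$, where $v$ is the vertex at that end. This last term
therefore tends to the part of the first sum in (3.3) that comes from the
two half cylinders of $e$.
\end{proof}

\subsection{Proof of Theorem 1.2}

We need to know that $\Hc$ is not too large.

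\begin{lma}
$\dim\Hc=(r^2-1)(g-1)$.
\end{lma}

\begin{proof}
Let $Y_v$ have genus $p_v$ and $k_v$ punctures. The bundle $W$ is
selfdual, so at each puncture its nonzero exponents $\theta$ are
symmetric under $\theta\mapsto1-\theta$. There are $r^2-1-\dim\s_e$ of
them. By Lemma 2.2
\be
\dim\Hc_v=(r^2-1)(p_v-1+k_v/2)+\dim\s_v-\frac12\sum\dim\s_e ,
\ee
where the sum is over the ends at $v$. Since
$\sum_v(p_v-1+k_v/2)=g-1$, it is enough to prove that
$$
\dim\Hc_\Gamma=\sum_e\dim\s_e-\sum_v\dim\s_v ,
$$
or in other words that the conditions (3.2) are independent on the
solutions of (3.1). A relation between them is a collection $(\xi_v)$
with
$$
\langle m_e(0),\xi_{e^-}\rangle=\langle m_e(\ell_e),\xi_{e^+}\rangle
$$
for every edge and every solution of (3.1). Let $\xi_e$ solve
$\xi_e'=[A_e,\xi_e]$ with $\xi_e(0)=\xi_{e^-}$. Then
$\langle m_e,\xi_e\rangle$ is constant, so $\xi_e(\ell_e)=\xi_{e^+}$. We
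get an element $\xi$ of $\Sc$, and $q(\xi)=0$ by (3.6). Hence $\xi=0$.
\end{proof}

By Lemma 3.2, $\nabla^T$ defines a stable bundle for large $T$. Choose
orthonormal bases of the spaces $\Hc_T$. By Lemma 3.1 their elements
converge along a subsequence. The limits are orthonormal by (3.5), so by
Lemma 3.4 they form a basis of $\Hc$. Mapping basis to basis we get
unitary maps $\mu\mapsto\mu_T$ with $\mu_T\to\mu$ for all $\mu$.

Let $f$ be a finite linear combination of brackets $\{\mu,\nu\}$ and let
$f_T$ be the same combination of the $\{\mu_T,\nu_T\}$. We have
$$
T^{-1/2}\|f_T\|_*=\sup_{TQ(\xi)\leq1}|\langle f_T,\xi\rangle| .
$$
By Lemma 3.3 and the second part of Lemma 3.2 the upper limit of this is
at most $\|f\|_*$. By Lemma 3.3 and the first part of Lemma 3.2 the lower
limit is at least $\|f\|_*$. Polarization gives
$T^{-1}(f_T,f_T')_*\to(f,f')_*$, and Theorem 1.2 follows from (2.2).

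\section{The case of regular holonomy}

In this section $\Gamma$ has one vertex $v$ and one or two loops of
length 1, and we write $Y=Y_v$. The connections $\nabla^T$ all come from
one fixed irreducible representation of the fundamental group. After a
gauge transformation on the necks this is a degenerating family with
$A_e^T=0$. An element of $\Sc$ with $q(\xi)=0$ is a global parallel
section of $W$, so $q$ is positive definite.

\begin{prop}
Assume that the holonomy around each neck has distinct eigenvalues, and
that over $Y$ the representation is the sum $V_1\oplus V_2$ of two
inequivalent irreducible unitary representations. Let $n_+$ and $n_-$ be
the dimensions of the spaces of harmonic $(0,1)$-forms in $L^2(Y)$ with
values in $\Hom(V_2,V_1)$ and $\Hom(V_1,V_2)$. Then there is a
$\gamma>0$ such that
$$
\Ric_\Gamma(\mu)=\gamma\,(1\pm(n_+-n_-))
$$
for all unit vectors $\mu$ in the first and the second of these spaces,
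respectively. In particular $\Ric_\Gamma$ takes a negative value if $n_+$
and $n_-$ are positive and differ by at least 2.
\end{prop}

\begin{proof}
By Schur's lemma $\s_v$ is spanned by one hermitian element $\eta$. We
normalize it so that $\ad\eta$ is $1$ on $\Hom(V_2,V_1)$, $-1$ on
$\Hom(V_1,V_2)$ and $0$ on the diagonal blocks. Let $J$ be the operator on
$\Hc$ which is $\ad\eta$ on $\Hc_v$ and $0$ on $\Hc_\Gamma$. The algebras
$\s_e$ are abelian, so the edges do not contribute to (3.3). Hence
$$
\{\mu,\nu\}=\langle\mu,J\nu\rangle\,f,
$$
where $f$ is the functional with $\langle f,\xi\rangle=\bar t$ when
$\xi_v=t\eta$. It is nonzero, since $\xi_v=\eta$ can be extended to the
edges by linear interpolation. With $\gamma=\|f\|_*^2$ we get
$$
R_\Gamma(\mu,\nu)=\gamma\left(|\langle\mu,J\nu\rangle|^2+
\langle\mu,J\mu\rangle\langle\nu,J\nu\rangle\right).
$$
Summing over an orthonormal basis gives
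$\Ric_\Gamma(\mu)=\gamma(\|J\mu\|^2+\langle\mu,J\mu\rangle\tr J)$, and
$\tr J=n_+-n_-$.
\end{proof}

To construct such representations, let $\alpha_j,\beta_j$ be standard
generators of the fundamental group of $X_T$, and put
$\zeta=e^{2\pi id/r}$. Unitary matrices $U_j,U_j'$ with
\be
\prod_{j=1}^gU_jU_j'U_j^{-1}(U_j')^{-1}=\zeta
\ee
define a flat $PU(r)$-connection of degree $\pm d$, with holonomy $U_j$
along $\alpha_j$ and $U_j'$ along $\beta_j$. It is irreducible, because an
invariant subspace of dimension $k$ would give $\zeta^k=1$ on taking
determinants. If $\alpha_j$ is the curve around a neck, the loops around
the two corresponding punctures of $Y$ are $\alpha_j$ and
$\beta_j\alpha_j^{-1}\beta_j^{-1}$, up to one common choice of
orientation. This choice only interchanges $n_+$ and $n_-$. Let $P$ be
the permutation matrix that exchanges the first two coordinates.

\subsection{Rank at least three}

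Take one neck, around $\alpha_g$. Then $Y$ is an arbitrary surface of
genus $g-1$ with two punctures. Note that $2\leq d<r$. Put $t_1=d/r$ and
$t_2=0$. Choose distinct numbers $t_3,\dots,t_r$, of which $r-d$ lie in
$(t_1,1)$ and $d-2$ lie in $(0,t_1)$. Let
$$
U_g=\diag(e^{2\pi it_1},\dots,e^{2\pi it_r}),\qquad U_g'=P .
$$
Their commutator is $\diag(\zeta,\zeta^{-1},1,\dots,1)$. The matrix
$Z=\diag(\zeta^2,\zeta,\dots,\zeta)$ of size $r-1$ has determinant 1, so
it is the commutator of a diagonal unitary matrix and a cyclic
permutation. These two matrices act irreducibly on $\C^{r-1}$. Indeed,
the determinant of $Z$ on an invariant subspace of dimension $k$ is
$\zeta^k$ or $\zeta^{k+1}$, and this differs from 1 if $0<k<r-1$. Let
$U_1$ and $U_1'$ be the direct sums of 1 with these two matrices, and let
all remaining $U_j,U_j'$ be the identity. Then (4.1) holds. Over $Y$ the
representation is $V_1\oplus V_2$, with irreducible summands of the
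different ranks $1$ and $r-1$.

The holonomies of $\Hom(V_2,V_1)$ along $\alpha_g$ and
$\beta_g\alpha_g^{-1}\beta_g^{-1}$ are diagonal in the matrix entries
$(1,j)$. For $j=2$ both exponents are $t_1$. For $j\geq3$ they are the
fractional parts of $t_1-t_j$ and of $t_j$, whose sum is $t_1$ if
$t_j<t_1$ and $t_1+1$ if $t_j>t_1$. The sum of all the exponents is thus
$$
rt_1+(r-d)=r .
$$
None of these $2(r-1)$ exponents is zero. Hence the sum for the dual
bundle is $r-2$, and neither bundle has parallel sections. By Lemma 2.2
the numbers $n_\pm$ are
$$
(g-2)(r-1)+r\qquad\text{and}\qquad(g-2)(r-1)+r-2 .
$$
They are positive and differ by 2.

\subsection{Rank two and genus at least three}

Take two necks, around $\alpha_{g-1}$ and $\alpha_g$, so that $Y$ has
genus $g-2$ and four punctures. Let
$$
U_{g-1}=U_g=\diag(i,1),\qquad U_{g-1}'=U_g'=P,
$$
and let the other matrices be the identity. Each of the two commutators
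is $\diag(i,-i)$, so (4.1) holds with $\zeta=-1$. Over $Y$ the
representation is diagonal, and $\Hom(V_2,V_1)$ has holonomy $i$ along
each of the four loops. The sum of the exponents is 1 for this bundle and
3 for its dual. By Lemma 2.2 the numbers $n_\pm$ are $g-2$ and $g$.

Together with Proposition 4.1 and Theorem 1.2, these two examples prove
Theorem 1.1 when $(g,r)\neq(2,2)$.

\section{The case of almost trivial holonomy}

Let now $g=r=2$. We use the basis
$$
H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
F=\begin{pmatrix}0&0\\1&0\end{pmatrix}
$$
of $\s$, and the two hermitian matrices
$$
\eta_0=(H-E-F)/\sqrt2,\qquad\eta_1=E+F .
$$
Both have square 1, so $|\eta_j|^2=2$.

\subsection{The family}

Let $Y_0$ be a sphere with three punctures and let $Y_1$ be its mirror
image. We join corresponding punctures by edges $e_1,e_2,e_3$, oriented
from $Y_0$ to $Y_1$, of lengths $\ell,L,L$. The numbers $\ell$ and $L$ will
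be chosen later. The common fundamental group of $Y_0$ and $Y_1$ is
generated by loops $\gamma_1,\gamma_2,\gamma_3$ around the punctures, with
$\gamma_1\gamma_2\gamma_3=1$, and with $\gamma_1$ in the direction of
increasing $y$.

Put $\tau=1/(2T)$ and define $\sigma=\pi/2+O(\tau)$ by
$$
\cot\sigma=-\frac{\tan\tau}{2\sqrt2}.
$$
On $Y_j$, $j=0,1$, we take the representation
$$
\rho_j(\gamma_1)=e^{-i\tau H},\qquad\rho_j(\gamma_2)=e^{i\sigma\eta_j}.
$$
Then
$$
\tr\rho_j(\gamma_3)=2\cos\tau\cos\sigma+
\langle H,\eta_j\rangle\sin\tau\sin\sigma .
$$
Since $\langle H,\eta_0\rangle=\sqrt2$ and $\langle H,\eta_1\rangle=0$, our
choice of $\sigma$ makes the two traces opposite. Hence $\rho_0(\gamma_3)$
is conjugate to $-\rho_1(\gamma_3)$ in $SU(2)$. At $\tau=0$ we have
$\rho_j(\gamma_3)=-i\eta_j$, which has distinct eigenvalues. The
conjugating element can therefore be chosen smoothly in $\tau$, and at
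$\tau=0$ it takes $\eta_0$ to $-\eta_1$.

We glue along $e_3$ by this element, along $e_2$ by a fixed element that
takes $\eta_0$ to $\eta_1$, and along $e_1$ by the identity. The result is
a flat $PU(2)$-connection on $X_T$. Its degree is odd, because of the
sign on $e_3$. All data depend smoothly on $\tau$, and so do the
eigenspaces of the holonomies around $e_2$ and $e_3$. We can thus realize
the representations by connections on the cores that depend smoothly on
$\tau$ and have the form (b) near the boundary. This gives a degenerating
family with
$$
a_{e_1}=0,\qquad A_{e_1}=H/2,\qquad\s_{e_1}=\s .
$$
The algebras $\s_{e_2}$ and $\s_{e_3}$ have dimension one. The parallel
sections over $Y_j$ are the multiples of a section that equals $\eta_j$
in the trivialization of the neck $e_1$.

An element of $\Sc$ has values $c_0\eta_0$ and $c_1\eta_1$ at the two
vertices. On $e_2$ and $e_3$ it is a scalar function times a generator of
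squared norm 2, and these scalar functions go from $c_0$ to $c_1$ and from
$c_0$ to $-c_1$, respectively. If $q(\xi)=0$, then $\xi$ is constant on all
edges, so $c_0=c_1=0$ and $\xi=0$. Thus Theorem 1.2 applies.

By (3.7) the spaces $\Hc_v$ are zero. An element of $\Hc$ is a solution $m$
of (3.1) on $e_1$, that is, a linear combination of
$$
H,\qquad e^{-s}E,\qquad e^{s}F,
$$
together with constants $b_2,b_3$ on $e_2,e_3$. The Kirchhoff conditions
are
$$
\langle m(0),\eta_0\rangle+2(b_2+b_3)=0,\qquad
\langle m(\ell),\eta_1\rangle+2(b_2-b_3)=0 .
$$
They determine $b_2$ and $b_3$. We may therefore identify $\Hc$ with the
three dimensional space of solutions $m$, with the norm
\be
\|m\|^2=\int_0^\ell|m|^2ds+\frac L4\left(|\langle m(0),\eta_0\rangle|^2+
|\langle m(\ell),\eta_1\rangle|^2\right).
\ee
Only $e_1$ contributes to the brackets (3.3).

\subsection{The curvature of the graph}

For real $a$ put
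$$
\mu_a=aH/2+e^{-s}E .
$$
We will show that $\Ric_\Gamma(\mu_{-4})<0$ if first $\ell$ and then $L$ is
taken large.

Let $\Sc_\ell$ be the space of $\xi$ in $H^1([0,\ell],\s)$ with
$\xi(0)\in\C\eta_0$ and $\xi(\ell)\in\C\eta_1$. If
$\xi=\xi_HH+\xi_EE+\xi_FF$, the contribution of $e_1$ to $q$ is
\be
q_\ell(\xi)=\int_0^\ell\left(2|\xi_H'|^2+|\xi_E'|^2+|\xi_E|^2+
|\xi_F'|^2+|\xi_F|^2\right)ds .
\ee
This is positive definite on $\Sc_\ell$. Let $R_\ell$ be the expression
(1.1) formed with the norm dual to $q_\ell$. The two boundary terms in
(5.1) vanish precisely on the multiples of
$$
\nu_\ell=(1-e^{-2\ell})H/2+e^{-s}E-e^{s-2\ell}F .
$$

\begin{lma}
For fixed $\ell$ and $\mu$,
$$
\lim_{L\to\infty}\Ric_\Gamma(\mu)=R_\ell(\mu,\nu_\ell)/\|\nu_\ell\|^2 .
$$
\end{lma}

\begin{proof}
The least energy on $e_2$ and $e_3$ with given vertex values is
$2(|c_0-c_1|^2+|c_0+c_1|^2)/L$. Hence, on functionals supported on $e_1$,
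the norm dual to $q$ increases to the norm dual to $q_\ell$ as
$L\to\infty$. Neither $\|\nu_\ell\|$ nor the orthogonal complement of
$\nu_\ell$ depends on $L$. On this complement the boundary terms in (5.1)
are positive definite, so its unit vectors tend to zero uniformly on
$e_1$. Their contribution to $\Ric_\Gamma(\mu)$ therefore tends to zero.
\end{proof}

\begin{lma}
$$
\lim_{\ell\to\infty}R_\ell(\mu_a,\nu_\ell)=(a^2+8a+10)/4 .
$$
\end{lma}

\begin{proof}
Let $\Sc_\infty$ be the space of functions on $[0,\infty)$ with
$\xi(0)\in\C\eta_0$ and with finite energy $q_\infty$, defined as in
(5.2). If $1\leq\ell\leq\infty$ and $q_\ell(\xi)\leq1$, then $\xi_E$ and
$\xi_F$ are uniformly bounded. Since $\xi_H(0)=-\xi_E(0)$ it follows that
\be
|\xi(s)|\leq C(1+s)^{1/2}.
\ee
We have $\nu_\ell-\mu_1=O(e^{-\ell})$ uniformly on $[0,\ell]$. By (5.3) we
may therefore replace $\nu_\ell$ by $\mu_1$. The brackets that occur are
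then of the form
$$
f_{ab}=[\mu_a,\mu_b^*]=e^{-2s}H-be^{-s}E-ae^{-s}F .
$$
For an exponentially decreasing $f$, the norm dual to $q_\ell$ tends to the
norm dual to $q_\infty$. One inequality follows from (5.3) and weak
compactness. The other one holds since functions of compact support are
dense in $\Sc_\infty$; for the component $\xi_H$ one uses a cutoff that is
linear over a long interval.

It remains to compute on the half line. The function
$$
\xi^0=H-e^{-s}(E+F)
$$
lies in $\Sc_\infty$. It is $q_\infty$-orthogonal to the functions that
vanish at $s=0$, and together with them it spans $\Sc_\infty$. We have
$$
q_\infty(\xi^0)=2,\qquad\langle f_{ab},\xi^0\rangle=(a+b+2)/2 .
$$
On the functions that vanish at $0$ the three components decouple. The
decreasing solution of $-u''+u=e^{-s}$, $u(0)=0$, is $u=se^{-s}/2$. Hence
the squared dual norms of $e^{-s}E$ and $e^{-s}F$ on this subspace are both
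$\int_0^\infty e^{-s}u\,ds=1/8$. Moreover
$$
\langle e^{-2s}H,\xi\rangle=2\int_0^\infty e^{-2s}\bar\xi_H\,ds=
\int_0^\infty e^{-2s}\bar\xi_H'\,ds ,
$$
so the squared dual norm of $e^{-2s}H$ is
$\frac12\int_0^\infty e^{-4s}ds=1/8$. Altogether
$$
8\,(f_{ab},f_{a'b'})_*=aa'+bb'+1+(a+b+2)(a'+b'+2).
$$
The limit we are looking for is $\|f_{a1}\|_*^2+(f_{aa},f_{11})_*$, which
equals
$$
\frac18\left(a^2+2+(a+3)^2\right)+\frac18\left(2a+1+4(2a+2)\right)=
\frac{a^2+8a+10}{4}.
$$
\end{proof}

For $a=-4$ the limit in Lemma 5.2 is $-3/2$. We fix $\ell$ so large that
$R_\ell(\mu_{-4},\nu_\ell)<0$. By Lemma 5.1 we can then fix $L$ so that
$\Ric_\Gamma(\mu_{-4})<0$. Theorem 1.2 now gives Theorem 1.1 for $g=r=2$,
and the proof is complete.

\end{document}
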